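\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cM}{\mathcal M}\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}\newcommand{\cR}{\mathcal R}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}\newcommand{\bZ}{\mathbf Z}\newcommand{\bM}{\mathbf M}
\newcommand{\sa}{\mathsf a}\newcommand{\scc}{\mathsf c}\newcommand{\sss}{\mathsf s}\newcommand{\sB}{\mathsf B}
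\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A universal Ioffe--Regel criterion for Anderson localization\\ in three-dimensional high-contrast media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the double-porosity operator in $\R^3$ with period $\eps$, soft balls of independent random radii, and sharp interfaces. We prove that, as $\eps\to0$, localization is governed by one number: the argument of the boundary value $\beta(\lambda+i0)$ of Zhikov's function. There is a relatively open set $\Theta\subset(0,\pi]$, containing $\pi$ and independent of the law of the radii, with the following property. Where the argument belongs to $\Theta$, Anderson and dynamical localization hold, with a decay rate independent of $\eps$. Where it belongs to $(0,\pi]\setminus\Theta$, the localization scale diverges. In particular, the micro-resonance bands contain localized intervals of fixed length, with of the order of $\eps^{-3}$ states per unit volume, and no spectral gap is needed. The proof identifies the limit in law of the resolvent at a real frequency with the resolvent of a Laplacian with a dense Poisson set of point interactions.

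\medskip\noindent{\bf 2020 MSC classes:} 47B80, 35B27, 35R60, 74A40, 82B44.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper has two aims. The first is to find the quantity that decides whether waves in a three-dimensional high-contrast random composite are localized. The second is to prove that resonances of the inclusions localize waves in the interior of the spectrum.

The composite consists of inclusions of size $\eps$ and stiffness $\eps^2$ in a matrix of stiffness one. In this scaling the eigenfrequencies of the inclusions are of order one. The homogenised equation is $-\sa\Delta u=\beta(\lambda)u$, where Zhikov's function $\beta$ records the mean response of a cell. See \cite{Al,Zh} for periodic media and \cite{CCV} for random ones. By \cite{CCV}, the spectrum of the two-scale homogenised operator is the union of $\{\beta\ge0\}$ and of the \emph{resonance bands} swept out by the Dirichlet eigenvalues of the inclusions. On the resonance bands the boundary value $\beta(\lambda+i0)$ is in general not real. The effective medium then absorbs although the composite does not, so homogenisation cannot describe the eigenfunctions.

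Localization for such composites was first addressed by Capoferri and T\"aufer \cite{CT}, whose work is our starting point. They treat a neighbourhood of a band edge, of unspecified size depending on $\eps$. They assume that the interfaces are smoothed and that the law of the radii has a thin tail. Earlier results on classical waves \cite{FK,St1,CHT} also concern band edges. Ammari, Fu, Jing, Qiu and Uhlmann \cite{AFJQU} recently proved localization for the discrete capacitance approximation of a resonator crystal, near a spectral edge and at large disorder. For the lattice Anderson model with uniform disorder, the preprints \cite{O1,O2} report absolutely continuous spectrum at weak disorder in dimensions $d\ge3$, and pure point spectrum at every disorder for $d=2$. In three dimensions one should therefore expect a threshold, and ask where it lies.

The usual answer in physics is the criterion of Ioffe and Regel \cite{IR}: waves localize when the product of wave number and mean free path falls below a constant. For the effective wave number $k=(\beta/\sa)^{1/2}$ this product is
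\[
\frac{\Re k}{2\Im k}=\frac12\cot\frac\vartheta2,\qquad \vartheta=\arg\beta(\lambda+i0).
\]
In general the criterion is only a rule of thumb. For identical point resonators, the simulations of \cite{SS} give a threshold that varies with the parameters.

We show that in the high-contrast limit the angle $\vartheta$ is the only relevant parameter, and that localization holds whenever $\vartheta$ is within a universal distance of $\pi$. For uniformly distributed radii this typically gives infinitely many localized intervals that do not shrink with $\eps$. For suitable laws, almost all the states of the first resonance band are localized.

The mechanism is as follows. An inclusion whose radius $r$ is close to a resonant radius $r_*$ acts as a point scatterer of strength about $\eps^3/(r_*-r)$. A unit volume contains a bounded number of scatterers of strength one, and about $n$ scatterers of strength $1/n$ for each large $n$. Three difficulties arise.
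\begin{enumerate}[(i)]
\item The strengths have Cauchy tails, as in Lloyd's model \cite{Ll}. They are not absolutely summable, so the weak scatterers can be removed only by cancellation. We remove them in shells of doubly exponential size.
\item The density of states is of order $\eps^{-3}$. No Wegner estimate for eigenvalues can therefore be uniform in $\eps$. We prove a uniform estimate for the response seen in the matrix.
\item The field is singular at each strong scatterer, and the usual geometric resolvent inequality degenerates as $\eps\to0$. We run the multiscale analysis on Poisson operators instead.
\end{enumerate}

Several ingredients are classical. Point interactions are treated in \cite{AGHH}, the averaging of many weak ones in \cite{FHT}, and localization for point interactions on a lattice in \cite{HKK}. We use Stollmann's monotonicity argument \cite{St2}, spectral averaging \cite{CH}, and multiscale analysis in the tradition of \cite{FS,vDK,GK}.

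We do not determine the set $\Theta$. We expect that $\Theta=(\vartheta_c,\pi]$ with $\vartheta_c>0$, but we prove neither that $\Theta$ is an interval nor that it differs from $(0,\pi]$. In particular, we make no claim about extended states.

\subsection*{Structure of the paper}

Section~\ref{s:problem} defines the model and Section~\ref{s:main} states the results. Section~\ref{s:bands} counts the states in the resonance bands and computes $\vartheta$ in examples. Section~\ref{s:wegner} gives a Wegner estimate at fixed $\eps$. The weak scatterers are removed in Section~\ref{s:reduction}. This yields the uniform Wegner estimate and the scaling limit in Section~\ref{s:limit}. Section~\ref{s:msa} contains the multiscale analysis and the proofs of the two main theorems.

\subsection*{List of notation}

\begin{center}
\begin{tabular}{ll}
\hline
$\cA^\eps$, $\cA^\eps_\Lambda$ & The operator and its Dirichlet restriction to a box\\
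$\rho$, $\sa$, $\phi$ & Density of the radii, effective stiffness, volume fraction of the matrix\\
$\beta$, $\vartheta$, $\ell$ & Zhikov's function \eqref{beta}, its argument, the effective length\\
$h$, $\sigma$ & Rescaled cell size and normalising factor, see \eqref{rescale}\\
$Q_y$, $\Lambda_R$ & Unit blocks and boxes made of them\\
$N_R$, $W_R$, $\xi_\eps$ & Norms of Poisson operators \eqref{NW}, localization scale\\
$\cR^\eps$, $\cR_n$ & Averaged resolvent, point-interaction resolvent \eqref{Rn}\\
\hline
\end{tabular}
\end{center}

\section{Statement of the problem}\label{s:problem}

Let $(\omega_z)_{z\in\Z^3}$ be independent random variables with a common bounded density $\rho$, supported in $[\omega_-,\omega_+]\subset(0,\frac14)$. At the centre of each \emph{cell} $\eps(z+[0,1]^3)$ we place a ball of radius $\eps\omega_z$. The complement $\cM$ of these inclusions is the matrix. We study the self-adjoint operator
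\[
\cA^\eps=-\operatorname{div}a^\eps\nabla\quad\text{in }L^2(\R^3),\qquad a^\eps=1\text{ on }\cM,\quad a^\eps=\eps^2\text{ on the inclusions}.
\]
A \emph{box} is an open cube made of cells. The Dirichlet restriction to a box $\Lambda$ is $\cA^\eps_\Lambda$. We call the spectral parameter $\lambda>0$ the frequency.

Put $\phi=1-\frac{4\pi}3\E\omega_0^3$. Let $\sa>0$ be the homogenised coefficient of the matrix with Neumann conditions on the interfaces \cite[Ch.~8]{JKO}. It is a scalar by cubic symmetry.

With $j_m$ the spherical Bessel functions, the Dirichlet-to-Neumann map of $-\Delta-\lambda$ in a ball of radius $r$ is described by
\[
D_m(r)=4\pi r^2\sqrt\lambda\,\frac{j_m'(\sqrt\lambda\,r)}{j_m(\sqrt\lambda\,r)},\qquad m=0,1,\dots
\]
The poles $r_*>0$ of $D_m$ are the \emph{resonant radii} of degree $m$. By Siegel's theorem each has only one degree \cite[\S15.28]{Wa}. Those of degree zero are $r_n=n\pi/\sqrt\lambda$. We call them \emph{bright}, and the others \emph{dark}. Locally uniformly in $\lambda$, and for $r\le\frac14$,
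\begin{equation}\label{Dm}
D_m(r)=\frac{4\pi r_*^2}{r-r_*}+O(1)\ \text{ near a pole }r_*,\qquad
|D_m(r)|\le\frac{C(1+m)}{\dist(r,\text{resonant radii})}.
\end{equation}
The boundary value of Zhikov's function is
\begin{equation}\label{beta}
\beta=\beta(\lambda+i0)=\lambda\phi-\mathrm{p.v.}\!\int D_0(r)\rho(r)\,dr+4\pi^2i\sum_{n\ge1}r_n^2\rho(r_n).
\end{equation}

\begin{definition}
A frequency $\lambda>0$ is \emph{regular} if $\rho$ is Lipschitz near every resonant radius and $\beta\notin[0,\infty)$. We then put $\vartheta(\lambda)=\arg\beta\in(0,\pi]$ and $\ell(\lambda)=(\sa/|\beta|)^{1/2}$.
\end{definition}

The regular frequencies form an open set, on which $\beta$ is continuous. At a regular frequency we measure lengths in the unit $M\eps$, where
\begin{equation}\label{rescale}
M=\lfloor\ell/\eps\rfloor,\qquad h=1/M,\qquad \sigma=(M\eps)^2/\sa .
\end{equation}
In these \emph{rescaled variables} the cells have side $h\asymp\eps$. Note that $\sigma\beta=e^{i\vartheta}+O(h)$.

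For $y\in\Z^3$ let $|y|$ be the maximum norm and $Q_y=y+(0,1)^3$. For an integer $R\ge2$ let $\Lambda_R=(-R,R+1)^3$. If $U$ is a cube, put
\[
\|u\|_{\partial U}=\min\{\|v\|_{H^1(U)}:v=u\text{ on }\partial U\},\qquad |u|_y=\|u\|_{\partial Q_y}.
\]
Let $N_R\le W_R$ be the least constants such that
\begin{equation}\label{NW}
|u|_0\le N_R\|u\|_{\partial\Lambda_R},\qquad \max_{|y|\le R-2}|u|_y\le W_R\|u\|_{\partial\Lambda_R}
\end{equation}
for all weak solutions $u\in H^1(\Lambda_R)$ of $\cA^\eps u=\lambda u$. Thus $N_R$ measures how strongly the centre of a box feels its boundary.

\begin{definition}
A sequence of random variables $(\tau_R)$ \emph{decays on scale} $\xi\ge2$ if
\[
\PP\big(\tau_R>e^{-R/\xi}\big)\le(\xi/R)^8\qquad\text{for all integers }R\ge\xi .
\]
The \emph{localization scale} $\xi_\eps(\lambda)\in[2,\infty]$ is the infimum of the scales on which $(N_R)$ decays.
\end{definition}

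Next we define the limiting model. Fix $\vartheta$ and $R$. Let $G$ be the Dirichlet Green function of $-\Delta+1$ in $\Lambda_R$. Let $\{(x_j,\alpha_j)\}$ be a Poisson process on $\Lambda_R\times\R$ of intensity $\pi^{-1}\sin\vartheta\,dx\,d\alpha$. On the finitely many indices with $|\alpha_j|\le n$, put $\Gamma_{jj}=\alpha_j$ and $\Gamma_{ij}=-G(x_i,x_j)$ for $i\ne j$. Set
\begin{equation}\label{Rn}
G_n=G+\sum_{i,j}G(\cdot,x_i)(\Gamma^{-1})_{ij}G(x_j,\cdot),\qquad
\cR_n=G_n(1-\scc G_n)^{-1},\qquad \scc=1+\cos\vartheta,
\end{equation}
with $\cR_n=0$ if an inverse fails to exist. This is the resolvent, at energy $\cos\vartheta$, of a Laplacian with point interactions at the $x_j$.

Finally, let $\bar u_z$ be the mean of $u$ over the part of the cell $z$ at distance more than $h/3$ from its centre. This part lies in the matrix. Let $\Pi u$ be the step function with values $\bar u_z$, and let $\Pi^\dagger$ be the adjoint of $\Pi$ in $L^2(\Lambda_R)$. Put
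\[
\cR^\eps=\sigma^{-1}\Pi(\cA^\eps_{\Lambda_R}-\lambda)^{-1}\Pi^\dagger .
\]

\section{Main results}\label{s:main}

\begin{theorem}[Universal criterion]\label{t:criterion}
There is a relatively open set $\Theta\subset(0,\pi]$ containing $\pi$ such that, for every density $\rho$ and every regular frequency $\lambda$:
\begin{enumerate}[(a)]
\item if $\vartheta(\lambda)\in\Theta$, then $\limsup_{\eps\to0}\xi_\eps(\lambda)<\infty$, locally uniformly in $\lambda$;
\item if $\vartheta(\lambda)\notin\Theta$, then $\lim_{\eps\to0}\xi_\eps(\lambda)=\infty$.
\end{enumerate}
\end{theorem}

In particular, there is an absolute constant $c_*>0$ such that
\[
\Im\beta(\lambda+i0)<-c_*\Re\beta(\lambda+i0)\quad\Longrightarrow\quad\vartheta(\lambda)\in\Theta .
\]
The next theorem is stated in the original variables. We write $\chi_x$ for the indicator function of the unit cube centred at $x$.

\begin{theorem}[Anderson and dynamical localization]\label{t:loc}
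Let $I$ be a compact interval of regular frequencies with $\vartheta(I)\subset\Theta$. There are $\eps_0,\mathsf m>0$ such that the following holds for every $\eps<\eps_0$. Almost surely the spectrum of $\cA^\eps$ in $I$ is pure point, and each corresponding eigenfunction satisfies $\|\chi_xu\|\le C_ue^{-\mathsf m|x|}$. Moreover, for every $\zeta\in(0,1)$,
\begin{equation}\label{HS}
\E\sup_{|f|\le1}\big\|\chi_x(f1_I)(\cA^\eps)\chi_{x'}\big\|_{\mathrm{HS}}^2\le C_{\zeta,\eps}\,e^{-|x-x'|^\zeta},
\end{equation}
where $f$ ranges over Borel functions.
\end{theorem}

These intervals can occupy a substantial part of the resonance bands. States are counted as in Proposition~\ref{p:ids}.

\begin{corollary}\label{c:examples}
\begin{enumerate}[(i)]
\item Let the radii be uniform on $[\omega_-,\omega_+]$. Let $n\ge1$ satisfy $n\omega_+/\omega_-\notin\N$, and put $\lambda_n=(n\pi/\omega_-)^2$. There is $\delta_n>0$ such that Theorem~\ref{t:loc} applies to every compact subinterval of $(\lambda_n-\delta_n,\lambda_n)$. Each such interval of positive length carries at least $c\eps^{-3}$ states per unit volume.
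\item For every $\delta>0$ there is a density $\rho$ for which Theorem~\ref{t:loc} applies to an interval carrying a fraction at least $1-\delta$ of the states of the first resonance band.
\end{enumerate}
\end{corollary}

The proofs rest on the following two results. The first is the source of universality, and it takes the place of an initial scale estimate.

\begin{theorem}[Scaling limit]\label{t:limit}
For all $\vartheta\in(0,\pi]$ and $R\ge2$, the operators $\cR_n$ converge in law as $n\to\infty$, in the norm topology, to a random compact operator $\cR_{\vartheta,R}$. If $\eps\to0$ and $\lambda$ tends to a regular frequency $\lambda_0$, then $\cR^\eps$ converges in the same sense to $\cR_{\vartheta(\lambda_0),R}$.
\end{theorem}

\begin{theorem}[Uniform Wegner estimate]\label{t:wegner}
Let $I$ be a compact set of regular frequencies. There are $C,c,\eps_0>0$ such that
\[
\PP(W_R>s)\le CR^Cs^{-c}\qquad\text{for all }\lambda\in I,\ \eps<\eps_0,\ R\ge2,\ s>0 .
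\]
\end{theorem}

\section{States and angles in the resonance bands}\label{s:bands}

We first check that the intervals in our theorems contain many states, and that every angle occurs.

\begin{proposition}\label{p:ids}
Let $\mathcal N^\eps$ be the integrated density of states of $\cA^\eps$. As $\eps\to0$, $\eps^3\mathcal N^\eps(\lambda)$ tends to the expected number of Dirichlet eigenvalues at most $\lambda$ of the ball of radius $\omega_0$.
\end{proposition}

\begin{proof}
Test functions supported in the inclusions give the lower bound. For the upper bound write $u=v+w$, where $v$ is harmonic in the inclusions and $w$ vanishes on $\cM$. Harmonic extension is bounded cell by cell, so
\[
\int a^\eps|\nabla u|^2\ge c\|\nabla v\|^2+\eps^2\|\nabla w\|^2 .
\]
Require $v$ to have mean zero on the cubes of a grid of mesh $\sqrt\eps$. This costs $\eps^{-3/2}$ conditions per unit volume, and it gives $\|u\|^2\le(1+\sqrt\eps)\|w\|^2+C\sqrt\eps\|\nabla v\|^2$. Require also that $w$ be orthogonal to the eigenfunctions of $-\eps^2\Delta$ in the inclusions with eigenvalue at most $(1+\sqrt\eps)\lambda$. Then the Rayleigh quotient of $u$ exceeds $\lambda$ for small $\eps$. The min-max principle completes the proof, since the claimed limit is continuous in $\lambda$.
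\end{proof}

Now let $\omega_0=\omega_+-wX$, where $X\in[0,1]$ has a bounded density $f$ and $w>0$ is small. Parametrise the first resonance band by $r_1=\omega_+-wx$ with $0\le x\le1$. No other resonant radius is close to the support of $\rho$. Hence \eqref{Dm} gives, wherever $f$ is Lipschitz,
\begin{equation}\label{narrow}
\beta=\frac{4\pi r_1^2}{w}S_f(x)+O(1),\qquad S_f(x)=\int\frac{f(X)\,dX}{X-x-i0},
\end{equation}
with a real remainder.

\begin{lemma}\label{l:angles}
There are a density $\rho_0$ and an interval $(\lambda_-,\lambda_+]$ of regular frequencies for it such that $\vartheta(\lambda_+)=\pi$, and $\vartheta(\lambda)\to0$ as $\lambda\downarrow\lambda_-$.
\end{lemma}

\begin{proof}
Take $f$ Lipschitz on $\R$ and positive exactly on $(0,1)$. Then $S_f(0)>0>S_f(1)$, and $\Im S_f>0$ in between. Take $w$ small in \eqref{narrow}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:examples}]
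(i) As $\lambda\uparrow\lambda_n$ we have $r_n\downarrow\omega_-$, while the other bright radii stay away from $\omega_\pm$. So $\Re\beta\to-\infty$ logarithmically, $\Im\beta$ stays bounded, and $\vartheta\to\pi$. The frequencies at which some resonant radius equals $\omega_\pm$ form a discrete set, so all $\lambda<\lambda_n$ close to $\lambda_n$ are regular. Proposition~\ref{p:ids} counts the states.

(ii) Let $f(X)=\kappa X^{\kappa-1}$ on $(0,1)$, with $0<\kappa<1$. For $0<x<1$,
\[
S_f(x)=\frac{\pi\kappa}{\sin\pi\kappa}\,x^{\kappa-1}e^{i\pi(1-\kappa)}-\int_1^\infty\frac{\kappa X^{\kappa-1}}{X-x}\,dX .
\]
Thus $\arg S_f(x)\ge\pi(1-\kappa)$. Fix $\kappa$ with $[\pi(1-2\kappa),\pi]\subset\Theta$, and fix $[x_1,x_2]\subset(0,1)$ of mass greater than $1-\delta$. To make $f$ bounded, replace it on $(0,x_0)$ by its mean there. If $x_0$ and then $w$ are small, \eqref{narrow} gives $\vartheta\in\Theta$ on $[x_1,x_2]$.
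\end{proof}

\section{Wegner estimate at fixed contrast}\label{s:wegner}

\begin{proposition}\label{p:wegner}
Let $I\subset(0,\infty)$ be compact. For small $\eps$, every box $\Lambda$ of $n$ cells, and all $\lambda\in I$ and $\eta>0$,
\[
\PP\big(\dist(\lambda,\spec\cA^\eps_\Lambda)\le\eta\big)\le Cn^2\eta .
\]
\end{proposition}

We need one local inequality. For $r\in[\omega_-/2,\frac14]$ let $Y=(-\frac12,\frac12)^3\setminus\overline{B_r}$ and $Y'=(-\frac23,\frac23)^3\setminus\overline{B_r}$.

\begin{lemma}\label{l:cauchy}
For $u$ smooth on $\overline{Y'}$, and uniformly in $r$,
\[
\|\nabla u\|^2_{L^2(Y)}\le\tfrac1{54}\|\nabla u\|^2_{L^2(Y')}+C\big(\|\Delta u\|^2_{L^2(Y')}+\|\nabla u\|^2_{L^2(\partial B_r)}\big).
\]
\end{lemma}

\begin{proof}
Otherwise there are $r_k\to r$ and $u_k$ with $\|\nabla u_k\|_{L^2(Y)}=1$, with $\nabla u_k$ bounded in $L^2(Y')$, and with the last two norms tending to zero. Subtract the mean over the sphere. A weak limit of the $u_k$ is harmonic with zero Cauchy data on $\partial B_r$, so it vanishes. Hence $\|u_k\|_{L^2(Y')}\to0$. Caccioppoli's inequality, whose boundary term on the sphere tends to zero, gives $\|\nabla u_k\|_{L^2(Y)}\to0$. This is a contradiction.
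\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:wegner}]
Scale the cells to unit size, so that an eigenvalue $\lambda'$ corresponds to $-\operatorname{div}a^\eps\nabla u=\eps^2\lambda'u$. Add a small $t$ to all radii. After pulling back by diffeomorphisms we have an analytic family of forms. Hadamard's formula for transmission problems (see e.g.\ \cite{CMS}) gives, along an analytic branch with $\|u\|=1$,
\[
-\eps^2\frac{d\lambda'}{dt}=\mathcal D:=(1-\eps^2)\int_{\text{interfaces}}\big(|\nabla_{\rm tan}u|^2+\eps^{-2}|a^\eps\partial_\nu u|^2\big).
\]
We claim that $\mathcal D\ge c\eps^2$ for $\lambda'$ in a compact neighbourhood of $I$ in $(0,\infty)$.

Let $U=\int_\cM u^2$. Reflect $u$ oddly across $\partial\Lambda$ and sum Lemma~\ref{l:cauchy} over the cells. This gives $\int_\cM|\nabla u|^2\le C(\mathcal D+\eps^4U)$. Green's formula in $\cM$ and the trace inequality then give
\[
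\eps^2\lambda'U\le C(\mathcal D+\eps^4U)+C\eps\mathcal D^{1/2}(U+\mathcal D)^{1/2}.
\]
So $U\le C\eps^{-2}\mathcal D$. In an inclusion $B$ we have $-\Delta u=\lambda'u$. Rellich's identity yields $\int_Bu^2\le C\int_{\partial B}(u^2+|\partial_\nu u|^2)$, with the interior normal derivative. Summing over the inclusions gives $\|u\|^2\le C\eps^{-2}\mathcal D$, as claimed.

Thus each ordered eigenvalue $\lambda_i$ decreases at a rate at least $c$ while it is near $I$. It is also non-increasing in each radius. Let $\eta$ be small and $t=3\eta/c$. If $\lambda_i\le\lambda+\eta$, then adding $t$ to all radii gives $\lambda_i<\lambda-\eta$. Shifting one radius by $t$ raises the probability of an increasing event by at most $\|\rho\|_\infty t$. Therefore $\PP(|\lambda_i-\lambda|\le\eta)\le Cn\eta$, as in \cite{St2}. Since $\cA^\eps_\Lambda\ge-\eps^2\Delta$, only $Cn$ indices $i$ matter. For the remaining $\eta$ the bound is trivial.
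\end{proof}

\section{Reduction to finitely many scatterers}\label{s:reduction}

In this section and the next, $\lambda$ lies in a compact set $I$ of regular frequencies and $\eps$ is small. We work in rescaled variables on $\Lambda=\Lambda_R$, with real functions. The constants $C,c$ depend only on $\rho$ and $I$. The centre of the cell $z$ is $x_z$.

\subsection{Resonant cells}

Solve the equation inside the inclusions by separation of variables. This reduces $\sigma(\cA^\eps-\lambda)$ to the form
\[
\mathfrak h(u)=\int_{\Lambda\cap\cM}\big(\sa^{-1}|\nabla u|^2-\sigma\lambda u^2\big)+\sigma h^3\sum_{z,m}D_m(\omega_z)|u_{z,m}|^2 .
\]
Here $u_{z,m}\in\R^{2m+1}$ is the component of degree $m$ of the trace on the $z$th interface, with respect to normalised surface measure.

Put $n_*=h^{-5/4}$. We call a cell $j$ \emph{resonant} if, for some resonant radius $r_*$,
\[
b_j:=\frac{r_*-\omega_j}{4\pi r_*^2\sigma h^3}\in[-n_*,n_*].
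\]
The cell is bright or dark according to $r_*$. We write $F_ju=u_{j,m}$, where $m$ is the degree of $r_*$.

These windows of radii have length of order $h^{7/4}$. On each of them we replace $\rho$ by its mean. As $\rho$ is Lipschitz there, probabilities of events in $\Lambda$ change by at most
\begin{equation}\label{TV}
CR^3h^{-3}h^{7/2}=CR^3h^{1/2}.
\end{equation}
Let the $\sigma$-algebra $\cF$ record the resonant cells, their values of $r_*$, and the radii of all other cells. Given $\cF$, the $b_j$ are independent and uniform on $[-n_*,n_*]$. A cell is resonant with probability at most $Cn_*h^3$. By \eqref{beta}, it is bright with probability
\begin{equation}\label{intensity}
2n_*h^3\big(\pi^{-1}\sin\vartheta+O(h)\big).
\end{equation}

Let $\cM^\circ$ be the matrix in $\Lambda$ obtained by giving each resonant cell the radius $r_*$. It is $\cF$-measurable. We identify it with $\Lambda\cap\cM$ by radial maps that move only points within $h/3$ of the centres of resonant cells. Their differentials are $1+O(h^{7/4})$. Let $\cH=H^1(\cM^\circ)$, with norm and cell seminorms
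\[
\|u\|_\cH^2=\int_{\cM^\circ}\big(\sa^{-1}|\nabla u|^2+\phi^{-1}u^2\big),\qquad
\|u\|_z^2=|\bar u_z|^2+h^{-1}\!\int_{\cM^\circ\cap\,\text{cell }z}|\nabla u|^2 .
\]
With $\scc=1+\cos\vartheta$ we can write
\begin{equation}\label{split}
\mathfrak h(u)=\|u\|_\cH^2-\scc h^3\sum_z|\bar u_z|^2-\sum_zV_z(u)-\sum_{j\text{ resonant}}b_j^{-1}|F_ju|^2 .
\end{equation}
On a non-resonant cell,
\[
V_z(u)=(\phi^{-1}+\sigma\lambda)\int_{\cM^\circ\cap\,\text{cell }z}u^2-\scc h^3|\bar u_z|^2-\sigma h^3\sum_mD_m(\omega_z)|u_{z,m}|^2 .
\]
On a resonant cell the pole is removed from this expression, and the error of the change of variables is added.

The trace inequality gives $\sum_m(1+m)|u_{z,m}|^2\le C\|u\|_z^2$. By \eqref{Dm}, it follows that $|V_z(u)|\le\nu_z\|u\|_z^2$, where
\[
\nu_z=Ch^{11/4}\ \text{ on resonant cells},\qquad \nu_z=\frac{Ch^3}{\dist(\omega_z,\text{resonant radii})}\ \text{ otherwise}.
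\]
The pairs $(\nu_z,V_z(1))$ are independent, and
\begin{equation}\label{moments}
\nu_z\le Ch^{5/4},\qquad \E\nu_z\le Ch^3\log(1/h),\qquad \E\nu_z^2\le Ch^{17/4},\qquad |\E V_z(1)|\le Ch^4 .
\end{equation}
The last bound holds because $\E V_z(1)=h^3(1+\sigma\Re\beta-\scc+O(h))$, by the symmetry of the windows and the Lipschitz property of $\rho$.

\subsection{Elliptic estimates}

Fix $y_0$ with $|y_0|\le R-2$. Let $P$ be the orthogonal projection in $\cH$ onto the functions vanishing on $\partial\Lambda$. Let $P'$ be the projection onto those vanishing on $\partial\Lambda\cup\partial Q_{y_0}$. Put
\[
O=P-P',\qquad J=1-P .
\]
Thus $Ju$ encodes the boundary data of $u$, and $u=Ju+Ou$ on $\partial Q_{y_0}$.

Let $d_z$, $d_z'$, $d_{zz'}$ be the distances from $x_z$ to $\partial Q_{y_0}$, $\partial\Lambda$, $x_{z'}$, each truncated at $1$. Put $d_{zz}=h$. Let $E_z$ be restriction to the cell $z$, with the norm $\|\cdot\|_z$ on its range.

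\begin{lemma}\label{l:elliptic}
We have
\[
\|E_zO\|\le Cd_z^{-1/2},\qquad\|E_zJ\|\le C(d_z')^{-1/2},\qquad\|E_zPE_{z'}^*\|\le Cd_{zz'}^{-1}.
\]
There is $\gamma\in(0,\frac14)$ with the following property. Let $\delta\ge h$ and $|x_z-x_{\hat z}|\le7\delta$, and replace $E_z$ by $u\mapsto E_z(u-\bar u_{\hat z})$. Then each bound improves by a factor $C(\delta/d)^\gamma$, provided that the distance $d$ occurring in it is at least $100\delta$.
\end{lemma}

\begin{proof}
Extension into the holes gives $\|u\|_{L^6}\le C\|u\|_\cH$. Hence $\|E_z\|\le Ch^{-1/2}$, which settles distances of order $h$.

The complement of the holes is a uniform domain, with constants independent of $h$ and the radii. So the De Giorgi--Moser estimates hold uniformly for Neumann conditions on the holes \cite{GS}. Suppose that $u$ is $\cH$-orthogonal to all functions supported within distance $d/4$ of $x_z$, where $Ch\le d\le1$. Local boundedness, H\"older continuity and Caccioppoli's inequality on scale $h$ give
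\begin{equation}\label{DG}
\|u\|_z\le Cd^{-1/2}\|u\|_{L^6(B_{d/4}(x_z))},\qquad
\|u-\bar u_{\hat z}\|_z\le C(\delta/d)^\gamma d^{-1/2}\|u\|_{L^6(B_{d/4}(x_z))}.
\end{equation}
Functions vanishing on $\partial\Lambda$ are first reflected oddly. This proves the assertions on $O$ and $J$.

Now let $u=PE_{z'}^*q$ with $\|q\|=1$, and let $d=d_{zz'}$. Take $f$ supported in $B_{d/4}(x_z)$ with $\|f\|_{L^{6/5}}=1$. Let $v\in P\cH$ represent integration against $f$. Then $\|v\|_\cH\le C$, and \eqref{DG} applies to $v$ at $z'$. So $|\int fu|\le\|v\|_{z'}\le Cd^{-1/2}$. Thus $\|u\|_{L^6(B_{d/4}(x_z))}\le Cd^{-1/2}$, and we apply \eqref{DG} to $u$.
\end{proof}

\subsection{The multiple scattering equations}

For a resonant cell put
\[
g_j=F_jPF_j^*,\qquad\alpha_j=b_j-g_j .
\]
The matrix $g_j$ is $\cF$-measurable, and $\|g_j\|\le C/h=Ch^{1/4}n_*$. For bright cells $\alpha_j$ is a scalar. Given $\cF$, it has the constant density $1/(2n_*)$ on $[-1/h,1/h]$.

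Fix a large $A\le1/h$. We regard each term subtracted in \eqref{split} as a \emph{channel} $e$. A channel has a cell, a map $F_e$ defined on $\cH$, a strength $t_e$, and a weight $\nu_e$:
\[
\begin{array}{l|ccc}
&F_e&t_e&\nu_e\\\hline
\text{mass}&u\mapsto\bar u_z&\scc h^3&h^3\\
\text{background}&E_z&V_z&\nu_z\\
\text{dark}&F_j&\alpha_j^{-1}&\|\alpha_j^{-1}\|\\
\text{bright}&F_j&\alpha_j^{-1}&1/\max(|\alpha_j|,A)
\end{array}
\]
Let $\cC$ be the direct sum of the target spaces. Define $\Psi^*:\cH\to\cC$ by $\Psi^*u=(\nu_e^{1/2}F_eu)_e$. Its mass component is isometrically identified with $\Pi u$. Let $K$ be $\Psi^*P\Psi$ with the diagonal blocks of the bright and dark channels deleted. On $\cH\oplus\cC$ put
\[
\bX=\begin{pmatrix}0&O\Psi\\\Psi^*J&K\end{pmatrix},\qquad\sss=0\oplus\bigoplus_e\frac{t_e}{\nu_e}.
\]

Consider the problem $Ju=\eta$, with $\mathfrak h(u,v)=\langle f,\Pi v\rangle$ for all $v\in P\cH$. Here $f$ is a step function, viewed as a vector in the mass channels. By \eqref{split}, the problem is equivalent to
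\[
u=\eta+P\Psi(p+f),\qquad p=\sss\big(\Psi^*\eta+K(p+f)\big).
\]
The deleted blocks are accounted for by the passage from $b_j$ to $\alpha_j$. Suppose that $1-\sss\bX$ is invertible. Let $\bZ$ be the compression of $\bX(1-\sss\bX)^{-1}$ to $\cH$ and the mass channels. Then $\bZ(\eta,f)=(Ou,\Pi u)$. So the two diagonal blocks of $\bZ$ are the Poisson operator $T:\eta\mapsto Ou$ and the averaged resolvent $\cR^\eps$.

We have $\|Ju\|_\cH\asymp\|u\|_{\partial\Lambda}$ and $\|Ou\|_\cH\asymp|Pu|_{y_0}$. Caccioppoli's inequality with an exponential weight gives $|Ju|_0\le Ce^{-cR}\|Ju\|_\cH$. Displaying the dependence of $T$ on $y_0$, we obtain
\begin{equation}\label{NT}
W_R\le C\big(1+\max_{y_0}\|T_{y_0}\|\big),\qquad N_R+e^{-cR}\asymp\|T_0\|+e^{-cR}.
\end{equation}

Define $\bZ_n$ in the same way as $\bZ$, keeping only the mass channels and the bright channels with $|\alpha_j|\le n$. Neither $\bZ$ nor $\bZ_n$ depends on $A$. We will show that they are close.

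\subsection{Removing one shell}

Let $n_k=A^{2^k}$, and let $k_*$ be the last index with $n_{k_*}\le1/h$. For $k\le k_*$, let $\bX_k$ be the compression of $\bX$ to $\cH$, the mass channels, and the bright channels with $|\alpha_j|\le n_k$. Put $\bX_{k_*+1}=\bX$.

The $k$th \emph{shell} consists of the channels present in $\bX_{k+1}$ but not in $\bX_k$. In particular, the last shell contains all dark and background channels. Let $\sss_k$ be the restriction of $\sss$ to the $k$th shell. It is a contraction.

\begin{lemma}\label{l:shell}
Let $c_0=\gamma/1000$, $0\le k\le k_*$ and $n=n_k$. Outside an event of probability $CR^6n^{-c_0}$,
\begin{equation}\label{shell}
\|\bX_{k+1}\|\le n^{c_0},\qquad\|\bX_{k+1}\sss_k\bX_{k+1}\|\le n^{-10c_0}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Note that $h\le1/n$, and that $h>n^{-2}$ if $k=k_*$.

\emph{Step 1: the weights.} We discard two events. The first is that some dark weight exceeds $h^{-1/4}$. It has probability at most $CR^3h^{1/4}$. The second is that some bright cell with $|\alpha_j|\le n^2$ has $\min(d_j,d_j')<n^{-3}$. It has probability at most $CR^2/n$. In the expectations below, weights of these two kinds are replaced by zero.

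Let $\mu_z$ be the total weight of the channels of $\bX_{k+1}$ in the cell $z$. Given $\cF$, the bright and dark weights are independent, with means at most $C(\log n)/n_*$. With \eqref{moments} this gives
\begin{equation}\label{mu}
\E\mu_z\le Ch^3\log n,\qquad\E\mu_z\mu_{z'}\le Ch^6\log^2n\quad(z\ne z').
\end{equation}

\emph{Step 2: the first bound.} A block of $K$ joining channels in the same cell has norm at most $C(\nu_e\nu_{e'})^{1/2}/h$. For the blocks that were not deleted this is at most $Ch^{1/4}$. These blocks therefore form an operator of norm at most $Cn^{-1/4}$. This operator is negligible in both bounds, and we drop it.

By Lemma~\ref{l:elliptic}, the rest of $K$ has squared norm at most $C\sum_{z\ne z'}\mu_z\mu_{z'}d_{zz'}^{-2}$. The mass parts of $O\Psi$ and $\Psi^*J$ are bounded, because $\|\Pi u\|\le C\|u\|_\cH$. Their other parts have squared norm at most $C\sum_z\mu_z(1/d_z+1/d_z')$, where the sum is over cells with $\min(d_z,d_z')\ge n^{-3}$. By \eqref{mu}, these sums have expectation at most $CR^6\log^2n$. Markov's inequality gives the first bound.

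\emph{Step 3: coarse graining.} The operator in the second bound is $\sum_eX_et_eY_e^*$, summed over the shell. For a channel $e$ in the cell $z$,
\[
X_e=\Big(OF_e^*,\ \big(\nu_{e'}^{1/2}F_{e'}PF_e^*\big)_{e'\text{ not in the cell }z}\Big),
\]
and $Y_e$ is the same with $J$ in place of $O$.

Put $\delta=n^{-1/10}$. Partition $\Lambda$ into rectangular unions $\sB$ of cells, with sides between $\delta$ and $4\delta$. Choose a cell $\hat z$ in each $\sB$. Define $X_\sB$ and $Y_\sB$ by the same formulae, with $u\mapsto\bar u_{\hat z}$ in place of $F_e$. In them, set a component to zero if the corresponding distance $d_{\hat z}$, $d'_{\hat z}$ or $d_{\hat zz'}$ is less than $200\delta$.

Let $f_e=F_e1$. For $e$ in a cell $z$ of $\sB$, Lemma~\ref{l:elliptic} gives
\[
\|X_e\|^2\le C\Sigma_z,\qquad\|X_e-X_\sB f_e^*\|^2\le C\delta^{2\gamma}\Sigma_z,\qquad
\Sigma_z=d_z^{-1-2\gamma}+\sum_{z'\ne z}\mu_{z'}d_{zz'}^{-2-2\gamma}.
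\]
The same bounds hold for $Y_e$, with $\Sigma_z'$ defined using $d_z'$. Hence
\begin{equation}\label{coarse}
\Big\|\sum_eX_et_eY_e^*-\sum_\sB q_\sB X_\sB Y_\sB^*\Big\|\le C\delta^\gamma\sum_z\mu_z(\Sigma_z\Sigma_z')^{1/2},\qquad
q_\sB=\sum_{e\text{ in }\sB}\langle f_e,t_ef_e\rangle .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{mu}, the error has expectation at most
\[
C\delta^\gamma R^3\log^2n\sum_zh^3(d_zd_z')^{-1/2-\gamma}\le CR^6n^{-\gamma/10}\log^2n .
\]
Here we used $\max(d_z,d_z')\ge\frac12$. So the error is at most $\frac13n^{-10c_0}$ with the required probability.

\emph{Step 4: cancellation.} Dark channels do not contribute to $q_\sB$, since $f_e=0$ for them. By \eqref{moments}, the background channels contribute a sum with mean $O(\delta^3h)$ and variance $O(\delta^3h^{5/4})$.

Given $\cF$, the contributions of the bright cells are independent. Each has second moment at most $1/(nn_*)$. Each has mean zero if $k<k_*$, and mean
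\[
\frac1{2n_*}\log\frac{n_*-g_j}{n_*+g_j}=O(h^{1/4}/n_*)
\]
if $k=k_*$. The expected number of bright cells in $\sB$ is at most $C\delta^3n_*$. Therefore
\[
\E\sum_\sB|q_\sB|\le CR^3\big(h^{1/4}+\delta^{-3/2}n^{-1/2}\big)\le CR^3n^{-1/4}.
\]
Also $\|X_\sB\|\,\|Y_\sB\|\le C\delta^{-2}(1+\sum_z\mu_z)$. Outside an event of probability $CR^3n^{-1/100}\log n$, we have $\sum_z\mu_z\le n^{1/100}$ and $\sum_\sB|q_\sB|\le n^{-24/100}$. Then the sum over $\sB$ in \eqref{coarse} has norm at most $Cn^{-3/100}$. This proves the second bound.
\end{proof}

The bounds \eqref{shell} do not make $\sss_k\bX_{k+1}$ small. They do make its square small, and this is enough.

\begin{lemma}\label{l:step}
Let $\|\sss\|\le1$, $\|X\|\le\kappa$ and $\|X\sss X\|\le\eta$, where $\kappa\ge1$ and $\eta\le\frac12$. Then $\Phi_\sss(Y)=Y(1-\sss Y)^{-1}$ is defined and $64\kappa^2$-Lipschitz on the ball $\|Y-X\|\le1/(8\kappa)$. Moreover, $\|\Phi_\sss(X)-X\|\le4\kappa\eta$.
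\end{lemma}

\begin{proof}
The operator $(1-\sss X)^{-1}=(1+\sss X)(1-(\sss X)^2)^{-1}$ has norm at most $4\kappa$. So does $(1-X\sss)^{-1}$. On the ball, the corresponding inverses have norm at most $8\kappa$. Now use the identities
\begin{gather*}
\Phi_\sss(X)-X=X\sss X(1-\sss X)^{-1},\\
\Phi_\sss(Y)-\Phi_\sss(Y')=(1-Y\sss)^{-1}(Y-Y')(1-\sss Y')^{-1}.\qedhere
\end{gather*}
\end{proof}

\subsection{Removing all shells}

By \emph{step $k$} we mean applying $\Phi_{\sss_k}$ and then compressing to the space of $\bX_k$. Let $\bY_k$ be the result of applying steps $k-1,\dots,0$ to $\bX_k$. All the $\bY_k$ act on the space of $\bY_0=\bX_0$. Let $\sss'$ be the restriction of $\sss$ to this space.

The maps $\Phi$ satisfy $\Phi_{\sss_1+\sss_2}=\Phi_{\sss_1}\circ\Phi_{\sss_2}$ for any two operators, whenever the right side is defined. Hence $\bZ_{n_k}$ is a compression of $\Phi_{\sss'}(\bY_k)$ for $k\le k_*$, and $\bZ$ is a compression of $\Phi_{\sss'}(\bY_{k_*+1})$.

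\begin{proposition}\label{p:all}
If $A$ is large and \eqref{shell} holds for every $k$, then all the $\bY_k$ are defined, and
\[
\|\bY_l-\bY_k\|\le8n_k^{-6c_0}\qquad(0\le k<l\le k_*+1).
\]
The hypothesis fails with probability at most $CR^6A^{-c_0}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:step}, step $k$ sends $\bX_{k+1}$ to within $4n_k^{-9c_0}$ of $\bX_k$. Step $i$ is $n_i^{3c_0}$-Lipschitz on the ball of radius $n_i^{-c_0}/8$ about $\bX_{i+1}$. We have $\prod_{i<k}n_i\le n_k$. So, as long as the iterates stay in these balls, the error made at step $k$ grows to at most $4n_k^{-6c_0}$. Before step $i$ the accumulated error is then at most
\[
\sum_{k>i}4n_k^{-6c_0}\le8n_i^{-12c_0}\le n_i^{-c_0}/8 .
\]
By downward induction on $i$, the iterates do stay in the balls. Summing the errors gives the first assertion. Summing the probabilities in Lemma~\ref{l:shell} gives the second.
\end{proof}

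\section{Uniform Wegner estimate and scaling limit}\label{s:limit}

It remains to average over the strongest scatterers.

\begin{proposition}\label{p:main}
Let $1\le n\le1/h$. Outside an event of probability $CR^Cn^{-c}$, both $\bZ$ and $\bZ_n$ are defined, and
\[
\|\bZ_n\|\le n,\qquad\|\bZ-\bZ_n\|\le n^{-c}.
\]
\end{proposition}

\begin{proof}
By \eqref{TV} we may use the modified law. Fix $k$ with $2^k\ge2/c_0$, and take $A=n^{2^{-k}}$, so that $n_k=n$. We may assume that $A\ge C_1R^{C_1}$ for any fixed $C_1$, since otherwise there is nothing to prove.

Let $S$ be the set of bright cells with $|\alpha_j|\le A$. Let $\mathcal G$ be generated by $\cF$, by $S$, and by the $\alpha_j$ with $j\notin S$. Given $\mathcal G$, the variables $\alpha_j/A$ with $j\in S$ are independent and uniform on $[-1,1]$. The operator $\bY_k$ is $\mathcal G$-measurable, because the weights on $S$ all equal $1/A$.

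The channel block $K'$ of $\bY_k$ is a symmetric matrix. It acts on pairs $(f,q)$, where $f$ is a step function and $q\in\R^S$. Put
\[
\theta=\sqrt\scc\oplus1,\qquad\bM=\big(1\oplus\operatorname{diag}(\alpha_j/A)\big)-\theta K'\theta .
\]
Then
\begin{equation}\label{last}
\Phi_{\sss'}(\bY_k)=\bY_k+\bY_k\theta\bM^{-1}\theta\bY_k .
\end{equation}

Let $\mathcal E\in\mathcal G$ be the event that $\bY_k$ is defined, $\|\bX_0\|\le A^{c_0}$ and $\|\bY_k-\bX_0\|\le8A^{-6c_0}$. Let $C_0$ bound $\|\Pi P\Pi^*\|$, where $\Pi^*$ is the adjoint of $\Pi:\cH\to L^2$. If $\scc>1/(2C_0)$, then $\sin\vartheta\ge c$, since $\vartheta$ is bounded away from zero on $I$. In that case we add a condition to $\mathcal E$: each set $\sB$ of the partition with $\delta=A^{-1/10}$ contains at least $cA\delta^3$ cells of $S$. Cells belong to $S$ independently. By \eqref{intensity} and Chebyshev's inequality, the condition fails with probability at most $CR^3A^{-2/5}$. In either case $\PP(\mathcal E^c)\le CR^6A^{-c_0}$.

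We claim that on $\mathcal E$ every unit vector with $\|\bM(f,q)\|\le1/A$ has $\|q\|\ge1/A$. Suppose not. Then $\|f\|\ge\frac12$ and $\|\bM(f,0)\|\le CA^{c_0-1}$. For $u=P\Pi^*f$ this gives
\[
\|f-\scc\Pi u\|\le CA^{-6c_0},\qquad\frac{\scc}A\sum_{j\in S}|F_ju|^2\le CA^{-12c_0}.
\]
The first inequality forces $\scc>1/(2C_0)$ and $\|\Pi u\|\ge c$. If the cells $j$ and $z$ lie in the same $\sB$, Lemma~\ref{l:elliptic} and the Cauchy--Schwarz inequality give $|F_ju-\bar u_z|^2\le CR^3\delta^{2\gamma}$. Consequently
\[
c\le\|\Pi u\|^2\le\frac CA\sum_{j\in S}|F_ju|^2+CR^6\delta^{2\gamma}\le CA^{-12c_0}+CR^6A^{-\gamma/5}.
\]
This is false if $C_1$ is large, so the claim holds.

Let $\chi$ be the spectral projection of $\bM$ for $[-A^{-4},A^{-4}]$. On $\mathcal E$, if $\chi\ne0$ then $\sum_{j\in S}\chi_{jj}\ge A^{-2}$. Spectral averaging in $\alpha_j/A$ gives $\E[\chi_{jj}\mid\mathcal G]\le A^{-4}$. Since $\E|S|\le CR^3A$, we obtain
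\[
\PP\big(\mathcal E\cap\{\|\bM^{-1}\|\ge A^4\}\big)\le CR^3/A .
\]
On the remaining event, \eqref{last} gives $\|\bZ_n\|\le CA^{4+2c_0}\le n$. Proposition~\ref{p:all} gives $\|\bY_{k_*+1}-\bY_k\|\le8A^{-12}$. Perturbing \eqref{last}, we find that $\bZ$ is defined and $\|\bZ-\bZ_n\|\le1/A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wegner}]
By Proposition~\ref{p:main} and \eqref{NT},
\[
\PP(W_R>Cn)\le CR^Cn^{-c}\qquad(1\le n\le1/h).
\]
Subtracting an extension of the boundary data shows that $W_R\le Ch^{-C}(1+\|(\cA^\eps_{\Lambda_R}-\lambda)^{-1}\|)$. So Proposition~\ref{p:wegner} gives
\[
\PP(W_R>s)\le CR^6h^{-C_2}/s
\]
for some $C_2\ge1$. If $s\ge h^{-2C_2}$, use the second bound. For the remaining large $s$, use the first with $n=s^{1/(2C_2)}$.
\end{proof}

We prove Theorem~\ref{t:limit} together with a supplement.

\begin{proposition}\label{p:tau}
In the limit of Theorem~\ref{t:limit}, $\|T_0\|$ converges in law to a random variable $\tau_{\vartheta,R}$. Its law depends only on $\vartheta=\vartheta(\lambda_0)$ and $R$. Moreover, $\tau_{\pi,R}=0$.
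\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:limit} and Proposition~\ref{p:tau}]
Fix $n$, take $y_0=0$, and keep only the channels of $\bZ_n$. Give the bright ones weight one. By \eqref{intensity}, the points $(x_j,\alpha_j)$ with $|\alpha_j|\le n$ converge in law to the Poisson process of Section~\ref{s:problem}, restricted to $|\alpha|\le n$.

By homogenisation of randomly perforated domains \cite[Ch.~8]{JKO}, $\|u\|_\cH^2$ $\Gamma$-converges to $\int_\Lambda(|\nabla u|^2+u^2)$, with or without the Dirichlet conditions. The passage to $\cM^\circ$ and to the modified law does not affect this. Bounded sets of $\cH$ extend to bounded sets of $H^1(\Lambda)$, which are precompact in $L^2$. Hence $\Pi\Pi^*$, $\Pi P\Pi^*$ and $\Pi P'\Pi^*$ converge in norm, in probability. Their limits are the resolvents of $-\Delta+1$ with, respectively, Neumann conditions, Dirichlet conditions on $\partial\Lambda$, and Dirichlet conditions on $\partial\Lambda\cup\partial Q_0$.

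The limit points are almost surely distinct and lie off the two surfaces. Consider the entries of
\[
K,\qquad\Psi^*O\Psi,\qquad\Psi^*J\Psi .
\]
By Lemma~\ref{l:elliptic}, we may replace $F_j$ in them by the average of $\Pi u$ over a cube of side $\delta$ about $x_j$. The error tends to zero with $\delta$, uniformly in $h\le\delta$. So these three operators converge in norm, jointly in law with the points. Their limits are built from the three deterministic Green functions and the Poisson points.

The mass block of $\bZ_n$ is a function of $K$ and $\sss$. Its other diagonal block has norm
\[
\big\|(\Psi^*O\Psi)^{1/2}\,\sss(1-K\sss)^{-1}(\Psi^*J\Psi)^{1/2}\big\| .
\]
For the limiting data the mass block is $\cR_n$. Denote the limiting value of this norm by $\tau_n$, with $\tau_n=0$ if it is undefined. The law of $(\cR_n,\tau_n)$ depends only on $n$, $\vartheta$ and $R$.

Both expressions are continuous at the limiting data if $\Gamma$ and $1-\scc G_n$ are invertible. The matrix $\Gamma$ is invertible almost surely. The identity $(1-\scc G_n)^{-1}=1+\scc\cR_n$ has an exact counterpart for $h>0$. The bound $\|\bZ_n\|\le n$ therefore shows that $1-\scc G_n$ is invertible outside an event of probability $CR^Cn^{-c}$.

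By Proposition~\ref{p:main}, the L\'evy--Prokhorov distance between the laws of $(\cR^\eps,\|T_0\|)$ and $(\cR_n,\tau_n)$ has upper limit at most $CR^Cn^{-c}$. These laws live on a Polish space. So the second family is Cauchy, and both families converge to the same limit. By Lemma~\ref{l:angles}, this argument covers every $\vartheta\in(0,\pi]$. For $\vartheta=\pi$ there are no points and $\scc=0$, so $\tau_n=0$.
\end{proof}

\section{Multiscale analysis}\label{s:msa}

We can now define the set in Theorem~\ref{t:criterion}:
\[
\Theta=\{\vartheta\in(0,\pi]:\ (\tau_{\vartheta,R})_R\text{ decays on some finite scale}\}.
\]
It does not depend on $\rho$, and it contains $\pi$.

Gluing extensions in the boundary blocks and cutting off gives
\[
\|u\|_{\partial\Lambda_R}\le C_3R\max_{|y|=R}|u|_y
\]
with an absolute constant $C_3\ge1$. Put $\tilde N_R=C_3RN_R$, and write $\tilde N_R(y)$ for the same quantity in $y+\Lambda_R$. Let $p(R,g)=\PP(\tilde N_R>g)$.

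\begin{lemma}\label{l:msa}
Let $I$ be a compact set of regular frequencies. There are $R_*,p_*$ with the following property. Suppose that $\lambda\in I$, that $\eps$ is small, and that
\begin{equation}\label{initial}
p(R_0,R_0^{-p_*})\le R_0^{-7}\qquad\text{for some }R_0\ge R_* .
\end{equation}
Then $\PP(N_R>e^{-R/\xi})\le C_qR^{-q}$ for all $R$ and $q$. The constants $\xi$ and $C_q$ may depend on $R_0$, but not on $\lambda$ or $\eps$.
\end{lemma}

\begin{proof}
We first show that, for $0<g<1$ and $L\ge100R$,
\begin{equation}\label{recursion}
p(L,g^{L/R-12})\le(3L)^6p(R,g)^2+CL^Cg^c .
\end{equation}
Call a point $y$ with $|y|\le L-R$ \emph{bad} if $\tilde N_R(y)>g$. By independence and Theorem~\ref{t:wegner}, the following all hold outside an event whose probability is bounded by the right side of \eqref{recursion}:
\begin{itemize}
\item any two bad points are within $2R$ of each other;
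\item $\tilde N_{3R}(y)\le1/(2g)$ for all $|y|\le L$;
\item $C_3LW_L\le1/g$.
\end{itemize}

Let $u$ be a solution in $\Lambda_L$, and put $U(r)=\max_{|y|\le r}|u|_y$. If $y$ is not bad, then $|u|_y\le gU(|y|+R)$. If $y$ is bad and $|y|+4R\le L$, then no point at distance $3R$ from $y$ is bad. In that case $|u|_y\le\frac12U(|y|+4R)$.

Let $y_*$ be a bad point, if there is one. For $r>|y_*|+6R$, a non-zero maximum $U(r)$ cannot be attained at a bad point. Therefore $U(r)\le gU(r+R)$ for all $r\le L-R$ outside $[|y_*|-2R,|y_*|+6R]$. Applying this with $r=0,R,2R,\dots$ gives $|u|_0\le g^{L/R-11}U(L-2)$. The bound on $W_L$ now proves \eqref{recursion}.

Put
\[
Y_k=100(k+1)^2,\qquad R_{k+1}=Y_kR_k,\qquad g_0=R_0^{-p_*},\qquad g_{k+1}=g_k^{Y_k-12}.
\]
Since $\prod_k(1-12/Y_k)\ge\frac12$, we have $g_k\le g_0^{R_k/(2R_0)}\le R_k^{-p_*/2}$. If $R_*$ is large, then also $R_{k+1}\le R_k^{1.01}$. For large $p_*$ and $R_*$, \eqref{recursion} gives $p(R_k,g_k)\le R_k^{-7}$ by induction.

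The $g_k$ decay exponentially in $R_k$. So \eqref{recursion} improves a bound $p(R_k,g_k)=O(R_k^{-q})$ with $q\ge7$ to one with exponent $2q/1.01-6\ge q+\frac12$. Thus every exponent is reached. Finally, for $R_{k+1}\le L<R_{k+2}$, apply \eqref{recursion} with $R=R_k$ and $g=g_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
(a) Let $\vartheta=\vartheta(\lambda_0)\in\Theta$. Let $I$ be a compact neighbourhood of $\lambda_0$ consisting of regular frequencies. For all large $R_0$ we have $\PP(\tau_{\vartheta,R_0}\ge R_0^{-p_*-2})<R_0^{-7}$. Fix a large $R_0$. By Proposition~\ref{p:tau} and \eqref{NT}, condition \eqref{initial} holds for all $(\eps,\lambda)$ close to $(0,\lambda_0)$. Lemma~\ref{l:msa} then bounds $\xi_\eps(\lambda)$ uniformly there.

(b) Suppose that $\xi_\eps(\lambda)<\xi$ along a sequence $\eps\to0$. By \eqref{NT} and Proposition~\ref{p:tau},
\[
\PP\big(\tau_{\vartheta(\lambda),R}>C(e^{-R/\xi}+e^{-cR})\big)\le(\xi/R)^8\qquad(R\ge\xi).
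\]
Hence $\vartheta(\lambda)\in\Theta$.

It remains to show that $\Theta$ is open. By the two arguments just given, for any density the set $\mathcal U$ of regular frequencies with $\vartheta(\lambda)\in\Theta$ is open. Take the density of Lemma~\ref{l:angles}, and let $\vartheta_0\in\Theta$. Choose $I=[\lambda_1,\lambda_+]$ with $\vartheta(\lambda_1)<\vartheta_0$. Then $\vartheta(I)$ is a neighbourhood of $\vartheta_0$ in $(0,\pi]$. The compact set $\vartheta(I\setminus\mathcal U)$ does not contain $\vartheta_0$. So $\vartheta(I\cap\mathcal U)$, which is a subset of $\Theta$, is a neighbourhood of $\vartheta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:loc}]
By compactness, the conclusion of Lemma~\ref{l:msa} holds uniformly for $\eps<\eps_0$ and for $\lambda$ in a neighbourhood $I'$ of $I$. Fix such an $\eps$ and return to the original variables. Constants $C$ may now depend on $\eps$.

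For $L\in6\eps\N$ and $x\in\eps\Z^3$, let $\square_L(x)$ be the box of side $L$ centred at $x$. Let $\mathsf G=(\cA^\eps_{\square_L(x)}-\lambda)^{-1}$. Let $\chi^{\rm in}$ be the indicator of the inner third of the box, and $\chi^{\rm out}$ that of its two outermost layers of cells. We claim that, for some $m>0$ independent of $\eps$, for all $\lambda\in I'$ and all $q$,
\begin{equation}\label{green}
\PP\Big(\|\chi^{\rm in}\mathsf G\chi^{\rm out}\|\le e^{-mL},\ \|\mathsf G\|\le e^{\sqrt L}\Big)\ge1-C_qL^{-q}.
\end{equation}

By Proposition~\ref{p:wegner}, we may assume that the resolvents of the box and of all blocks $Q_y$ in it have norm at most $e^{\sqrt L}$. Let $u=\mathsf G\chi^{\rm out}f$ with $\|f\|=1$. Then $\|u\|_{H^1}\le Ce^{\sqrt L}$. Put $R=\lfloor L/(5M\eps)\rfloor$. If $Q_y$ meets the inner third, then $u$ solves the homogeneous equation in the box of radius $R$ blocks around $Q_y$. By Lemma~\ref{l:msa}, with the required probability all these blocks satisfy
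\[
\|u\|_{L^2(Q_y)}\le Ce^{\sqrt L}|u|_y\le Ce^{2\sqrt L-R/\xi}.
\]
Since $M\eps\le\ell(\lambda)$, this proves \eqref{green}.

We now use the theorem of Germinet and Klein \cite[Theorems 3.8 and 3.11]{GK}. It concerns ergodic operators in dimension $d$ that satisfy their hypotheses (SLI), (EDI), (IAD), (NE) and (SGEE), and a Wegner estimate with right side $C\eta L^{bd}$. Suppose that at a given energy $\PP(\|\chi^{\rm out}\mathsf G\chi^{\rm in}\|\le L^{-\theta})\to1$ for some $\theta>bd$. Then, in a neighbourhood of that energy, \eqref{HS} holds, the spectrum is almost surely pure point, and the eigenfunctions decay faster than $e^{-|x|^\zeta}$ for each $\zeta<1$.

For acoustic operators with measurable coefficients bounded above and below, (SLI), (EDI) and (SGEE) are established in \cite{FK,KKS}. Hypotheses (IAD) and (NE) are immediate. Proposition~\ref{p:wegner} is the Wegner estimate with $b=2$. So \eqref{green} gives all the assertions except the uniform rate $\mathsf m$.

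To obtain this rate, let $l\in6\eps\N$ be closest to $L^{1/4}$. Boxes $\square_l(x)$ with $L\le|x|_\infty\le3L$ are independent of $\square_L(0)$. Apply \eqref{green} to each of them, at each of the $O(L^3)$ eigenvalues of $\cA^\eps_{\square_L(0)}$ in $I'$. By the Borel--Cantelli lemma, almost surely all these bounds hold for all large $L$.

Let $u$ be an eigenfunction of $\cA^\eps$ with eigenvalue $\lambda\in I$. It decays faster than $e^{-|x|^{1/2}}$. Cutting it off shows that, for large $L$, $\lambda$ is within $e^{-L^{1/3}}$ of an eigenvalue of $\cA^\eps_{\square_L(0)}$. By the resolvent identity, all the boxes above satisfy $\|\chi^{\rm in}\mathsf G\chi^{\rm out}\|\le2e^{-ml}$ at $\lambda$ itself. Start at a point with $|x|_\infty=2L+O(1)$, and iterate the eigenfunction decay inequality (EDI) $\lfloor L/l\rfloor$ times. For large $L$ this gives
\[
\|\chi_xu\|\le C\big(Cl^3e^{-ml}\big)^{\lfloor L/l\rfloor}\|u\|\le e^{-mL/2}\|u\| .
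\]
Thus we may take $\mathsf m=m/8$.
\end{proof}

\end{document}
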